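# Random graphs in the monadic theory of order: a counterexample, and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lifsches and Shelah stated that the theory of the random graph is not interpretable in the monadic theory of any short chain and, after forcing, of any chain. We show that this is false: the chain (ω,<) interprets a model of size 2^ℵ₀. We then give a short proof that all their assertions, including the computable uniform bound, hold for graphs of size less than 2^ℵ₀. This size restriction is optimal.

## 1. Results

For $2\le K\le\omega$, a graph is *$K$-random* if, for all disjoint vertex sets $A,B$ of size less than $K$, some vertex is adjacent to all of $A$ and none of $B$. The $\omega$-random graphs are the models of the theory of the random graph.

A *scheme* is a triple of monadic formulas
$$\mathcal I=\big(U(\bar X,\bar W),\ E(\bar X,\bar Y,\bar W),\ R(\bar X,\bar Y,\bar W)\big),$$
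where $\bar X,\bar Y$ are $d$-tuples of set variables. Given a chain $C$ and parameters $\bar W$, call the tuples satisfying $U$ *names*. The scheme *interprets* a graph $G$ if $E$ defines an equivalence relation $\sim$ on names, $R$ respects $\sim$, and the quotient is isomorphic to $G$. A chain is *short* if it embeds neither $\omega_1$ nor its reverse. These are the definitions of Lifsches and Shelah [LS99], whose arXiv numbering we follow.

Their main theorem (2.9, restated as 8.8) asserts:

1. In a suitable forcing extension, no chain interprets an $\omega$-random graph.
2. In that extension, from each scheme one can compute $K^*$ such that the scheme interprets no $K$-random graph with $K\ge K^*$ in any chain.
3. For short chains, both statements hold in ZFC.

**This theorem cannot be proved as stated, because all three clauses are false.**

**Theorem 1 (ZFC).** *The chain $(\omega,<)$ interprets, without parameters, an $\omega$-random graph with $2^{\aleph_0}$ vertices. With one parameter, so does every infinite chain.*

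We prove the following corrected form.

**Theorem 2.** *From a scheme $\mathcal I$ one can compute $K<\omega$ such that:*

- **(a)** *(ZFC) $\mathcal I$ interprets no $K$-random graph with fewer than $2^{\aleph_0}$ vertices in any short chain.*
- **(b)** *After a class forcing that does not depend on $\mathcal I$, the same holds for all chains.*
- **(c)** *(ZFC) $\mathcal I$ interprets no $K$-random graph, of any size and in any chain, with $\sim$ equal to the identity.*

A $K'$-random graph is $K$-random when $K'\ge K$. So (a) and (b) restore clauses 1–3 for all graphs smaller than the continuum, including finite graphs and the countable Rado graph.

### Earlier work and what is new

Gurevich and Shelah [GS] proved that short chains do not interpret arithmetic. Lifsches and Shelah [LS97] extended this to all chains in a forcing extension. The countable Rado graph is not automatic [D, KNRS], and hence not $\omega$-automatic [KRB]. It is also not interpretable by finite sets in a tree [CL], nor finite-word ordinal-automatic [Ka]. Theorem 1 conflicts with none of these results. I know of no earlier correction or alternative proof of [LS99].

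Theorem 1 and the proof of Theorem 2 are new. The proof simplifies the approach of [LS99] in three ways.

- One counting argument (Lemma 3) replaces the big sets and semi-homogeneous sets of its §§3–4.
- The preservation theorem, imported there from [LS97], is replaced by two short inductions, given in full in §5.
- One application of the finite Ramsey theorem replaces the six-step argument of its §6. It treats all chains at once, so the reductions of its §7 are not needed.

Several ideas are borrowed. Concentration at a cut comes from [GS]. Section 4 adapts the shuffling arguments of [LS99, §8] and [KRB]. Our profiles and local types are variants of Shelah's ATh and WTh [Sh]. Semi-clubs, and flipping a generic one, come from [LS97]. Beyond textbook facts, the proofs use only the additive Ramsey theorem and Easton's analysis of class products, both stated below.

## 2. The counterexample

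A triple of subsets of $\omega$ is an infinite word over $\{0,1\}^3$. Assign the following eight roles to the eight letters, in any way:

- a *blank*;
- a *separator* $\#$;
- six *tests*, "bit $j$ equals $\varepsilon$", for $j<3$ and $\varepsilon<2$.

Every letter is a triple of bits, so it satisfies or fails each test. For any two distinct letters, some test is satisfied by the first and failed by the second.

The names are the words with infinitely many separators. Put $x\sim y$ if $x$ and $y$ differ in finitely many positions. There are $2^{\aleph_0}$ classes.

A *block* of a name $z$ is the set of positions strictly between two consecutive separators of $z$. A name $x$ *passes* this block if:

- $x$ has at least two nonblank letters in the block; and
- at each position $k$ of the block where $z(k)$ is a test, $x(k)$ satisfies that test.

Write $z\to x$ if $x$ passes infinitely many blocks of $z$. Define
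$$R(x,z)\iff x\not\sim z\ \text{ and }\ (z\to x\ \text{ or }\ x\to z).$$
All these notions are definable in $(\omega,<)$, even without set quantifiers. Finitely many changes to $x$ or $z$ affect only finitely many blocks. So $R$ respects $\sim$ and defines a graph on the classes.

**Proof of Theorem 1.** Let $A,B$ be finite sets of names, with no member of $A$ equivalent to a member of $B$. Enlarging them, assume both are nonempty. We build a name $z$ by placing its nonblank letters from left to right, subject to one rule:

> Strictly between any two nonblank letters of $z$, every member of $A\cup B$ has a separator.

The rule only requires each new letter to be placed far enough to the right.

Proceed in $\omega$ rounds. Each round serves one $a\in A$, and each $a$ is served infinitely often. In a round serving $a$, first place a separator. Then, for each $b\in B$ in turn, choose a sufficiently late position $k$ with $a(k)\ne b(k)$. Place there a test that $a(k)$ satisfies and $b(k)$ fails. The next round's separator closes the block.

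The name $a$ satisfies all tests in this block. By the rule, it has a separator in the block before the first test and another after it. So $a$ passes the block, while every $b\in B$ fails a test in it. Hence $z\to a$ for all $a\in A$, and $z\not\to b$ for all $b\in B$.

By the rule, each block of any $b\in B$ contains at most one nonblank letter of $z$. Hence $b\not\to z$. Finally, each $x\in A\cup B$ has a separator at infinitely many positions where $z$ is blank, so $z\not\sim x$.

Thus $z$ is adjacent to all of $A$ and none of $B$. For an arbitrary infinite chain, relativize the construction to a subset ordered like $\omega$ or its reverse. ∎

**Where the original proof fails.** In [LS99, §8], names $\bar U_i$ are shuffled along a cofinal sequence. A vertex $\bar V_A$ is then chosen to separate the $\bar U_i$ from their shuffles, and the sequence is assumed to be "suitable also for $\bar V_A$". This is circular. The vertex $\bar V_A$ depends on the sequence, and thinning the sequence to suit $\bar V_A$ changes the shuffles. Step 3 of §6 has the same circularity.

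## 3. Concentration at a cut

### Types

From now on, a *word* is a chain labelled by a finite alphabet. An *expansion* of a word adds one bit at each position. Let $\operatorname{tp}_0(w)$ be the set of subsequences of $w$ of length at most two, read as strings of letters. Let
$$\operatorname{tp}_{n+1}(w)=\{\operatorname{tp}_n(w'):w'\text{ is an expansion of }w\}.$$
The following standard facts [Sh, §2] are proved by immediate inductions.

- The number of $n$-types over a given alphabet has a computable finite bound.
- Each monadic formula is decided by the $n$-type, for a computable $n$.
- The $n$-type of an ordered sum of words is determined by the $n$-types of the summands.

We may therefore add types. Write $z\cdot\omega$ for $z+z+\cdots$.

Fix a scheme, and $n$ such that $n$-types decide its formulas. Suppose it interprets a $K$-random graph $G$ in $C$, with parameters $\bar W$. View $d$-tuples of subsets as *labellings* $X:C\to\{0,1\}^d$. We use the following notation.

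- $\nu(X)$ is the vertex named by $X$, or $\bot$ if $X$ is not a name.
- $t_S(X,Y)$ is the $n$-type of $(X,Y,\bar W)$ restricted to the interval $S$.
- $[X,Y]_S$ is the labelling equal to $Y$ on the set $S$ and to $X$ elsewhere.

The type $t_C(X,Y)$ decides whether $X$ and $Y$ are names, whether $\nu(X)=\nu(Y)$, and whether they are adjacent.

Let $T\ge2^d$ be a computable bound on the number of possible types $t_S(X,Y)$. Put $b=(6T)^T$ and assume
$$K>Tb^2.$$
The *trace* of a vertex on a set is its set of neighbours in that set. Every subset of a set of fewer than $K$ vertices is a trace on it. In particular $|G|\ge K$, since otherwise $2^{|G|}\le|G|$.

### Small sets

Call $S\subseteq C$ *small* if $\nu$ takes at most $6T$ values on any family of labellings that agree outside $S$. Subsets of small sets are small, and $C$ is not small.

**Lemma 3.** *If $C=L+F$, then $L$ or $F$ is small.*

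*Proof.* Write labellings as $pq$, with $p$ on $L$ and $q$ on $F$. Suppose neither side is small. Then there are $p^*,q^*$ and disjoint sets $A,B$ of $3T$ vertices each, such that the vertices of $A$ have names of the form $pq^*$ and those of $B$ have names of the form $p^*q$. Index both sets by $\{1,\dots,3T\}$.

For each $u\subseteq\{1,\dots,3T\}$, choose a name $p_uq_u$ with trace $u$ on both $A$ and $B$. Since $2^{3T}\ge 2T\cdot T^2$, there is a family $\mathcal U$ of $2T$ sets $u$ on which $t_L(p_u,p^*)$ and $t_F(q_u,q^*)$ are constant.

For $u,v\in\mathcal U$ and any $p$, we have
$$t_C(p_uq_v,\ pq^*)=t_C(p_uq_u,\ pq^*).$$
So $p_uq_v$ is a name with trace $u$ on $A$. Symmetrically, it has trace $v$ on $B$. These names therefore give $4T^2<K$ distinct vertices.

The trace of a name $pq$ on these vertices is determined by the $4T$ types $t_L(p,p_u)$ and $t_F(q,q_v)$. There are thus at most $T^{4T}<2^{4T^2}$ traces, a contradiction. ∎

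**Lemma 4.** *After possibly reversing $C$, we can write $C=D+F$, where $D$ is nonempty and has no last element, so that the following holds. Whenever $D=L+I$ with $I\ne\emptyset$, the labellings fall into at most $b^2$ classes, called $L$-classes, such that*
$$\nu([X,Y]_I)=\nu(Y)\quad\text{for }X,Y\text{ in the same }L\text{-class}.\tag{1}$$

*Proof.* Let $D$ be the union of the small initial segments, and let $F=C\setminus D$. Every proper initial segment of $D$ is small. By Lemma 3, so is every proper final segment of $F$, and so is one of $D,F$. Reversing the order and exchanging $D,F$ if necessary, assume $F$ is small. Then $D\ne\emptyset$.

Let $L$ be a proper initial segment of $D$. Call labellings $p,p'$ of $L$ *interchangeable* if $\nu(pq)=\nu(p'q)$ for all labellings $q$ of $C\setminus L$. This equation depends on $q$ only through $t_{C\setminus L}(q,q)$. So it suffices to test a fixed list of at most $T$ labellings $q$. Since $L$ is small, there are at most $(6T)^T=b$ interchangeability classes. The same holds for $F$.

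Classify $X$ by the classes of its restrictions to $L$ and $F$. Replacing these two parts of $Y$ in turn gives (1).

If $D$ had a last element $x$, take $I=\{x\}$. By (1), $\nu(X)$ would be determined by $X(x)$ and the $L$-class of $X$. Then $|G|\le2^db^2<K$, a contradiction. ∎

Fix such $D$ and $F$ for the rest of the paper.

## 4. Proof of Theorem 2(a) and (c)

For (c), suppose $\sim$ is the identity and take $b^2+1$ distinct names. Choose $D=L+I$, with $I\neq\emptyset$, so that any two of them that differ on $D$ already differ on $L$. Two of them, $X$ and $Y$, lie in the same $L$-class. By (1), $[X,Y]_I=Y$. So $X$ and $Y$ agree on $L\cup F$, and hence everywhere. This contradiction proves (c).

In a short chain, $D$ has cofinality $\omega$. So (a) follows from the next lemma.

**Lemma 5.** *If $D$ has cofinality $\omega$, then $|G|\ge2^{\aleph_0}$.*

*Proof.* Take $Tb^2+1$ inequivalent names. By Ramsey's theorem, write $D=L_0+I_0+I_1+\cdots$, with each $I_k$ nonempty, so that for all $X,Y$ among these names, $t_{I_k+\cdots+I_l}(X,Y)$ is independent of $k\le l$.

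Two distinct names $X,Y$ in the list lie in the same $(L_0+I_0)$-class and satisfy $t_{I_0}(X,X)=t_{I_0}(Y,Y)$. Call this type $e$, and let $s=t_{I_0}(X,Y)$. Then $e+e=e$ and $s+s=s$.

For $u\subseteq\omega$, let $H_u$ equal $Y$ on $\bigcup_{k\in u}I_k$ and $X$ elsewhere. Write $u\prec v$ if $u\subseteq v$ and the set $v\setminus u$ is infinite, coinfinite, and omits $0$. In that case
$$t_C(H_u,H_v)=t_{L_0}(X,X)+(e+s)\cdot\omega+t_F(X,X).$$
So $\nu(H_u)=\nu(H_v)$ holds either for all pairs $u\prec v$ or for none.

Let $o$ be the set of odd numbers. Then $\emptyset\prec o\prec\omega\setminus\{0\}$. But $H_\emptyset=X$, and $\nu(H_{\omega\setminus\{0\}})=\nu(Y)\ne\nu(X)$ by (1). So the equality holds for no pair $u\prec v$.

Identify $o$ with $\mathbb Q$. The sets $\{q\in\mathbb Q:q<r\}$, for real $r$, form a $\prec$-chain. They give $2^{\aleph_0}$ distinct values of $\nu$. ∎

## 5. Types in uncountable cofinality

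This section is in ZFC. Fix a regular uncountable $\lambda$. "Almost all" means all members of some club of $\lambda$.

A set $a\subseteq\lambda$ is a *semi-club* if, for each $\delta<\lambda$ of uncountable cofinality, whichever of $a$ and $\lambda\setminus a$ contains $\delta$ includes a club of $\delta$.

A club in an ordinal of uncountable cofinality is *tidy* if all its members that are not limit points of it have cofinality $\omega$. The limit points of any unbounded set form a tidy club, so every club contains a tidy one. Given a tidy club $J$ and $\alpha\in J\cup\{0\}$, let $\alpha^*$ be the next point of $J$. It has cofinality $\omega$.

A *$\lambda$-word* is a word with a decomposition $w=\sum_{\alpha<\lambda}w_\alpha$, where summands may be empty. Put $w[\alpha,\beta)=\sum_{\alpha\le\xi<\beta}w_\xi$. A function $h$ from $\lambda$ to $n$-types is an *$n$-profile* of $w$, *witnessed* by the tidy club $J$, if
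$$\operatorname{tp}_n w[\alpha,\beta)=h(\alpha)\quad\text{whenever }\alpha\in J\cup\{0\},\ \ \alpha<\beta\in J,\ \ \operatorname{cf}\beta=\omega.\tag{2}$$
Any tidy subclub of $J$ is then also a witness.

Profiles exist. By the additive Ramsey theorem [Sh, Theorem 1.1], there is an unbounded $H\subseteq\lambda$ such that $\operatorname{tp}_nw[\alpha,\beta)$ has a constant value $e$ for $\alpha<\beta$ in $H$. Let $J$ be the set of limit points of $H$. Put $h(\alpha)=\operatorname{tp}_nw[\alpha,\alpha')+e\cdot\omega$, where $\alpha'$ is the least point of $H$ above $\alpha$.

We now recognize profiles by a local condition. Let $z$ be an $n$-type with $z\cdot\omega=z$. Say that $h$ is *$z$-coherent* at a limit ordinal $\delta<\lambda$ if
$$h(\delta)+z=h(\delta)\qquad\text{and}\qquad z+\sum_{\xi\in c}h(\xi)+h(\delta)=z.\tag{3}$$
Here $c=\emptyset$ if $\operatorname{cf}\delta=\omega$. Otherwise, (3) is required for all tidy clubs $c$ of $\delta$ contained in some fixed club of $\delta$. The definition immediately gives:

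> **Locality.** If $a$ is a semi-club and $\delta\in a$, coherence at $\delta$ depends only on the restriction of $h$ to $a\setminus\{0\}$.

**Lemma 6.**

1. *If $h$ is a profile, there is $z=z\cdot\omega$ such that $h(0)+z=h(0)$ and $h$ is $z$-coherent almost everywhere.*
2. *Suppose $h(0)+z=h(0)$ and $h$ is $z$-coherent at every point of a tidy club $J$. If $\operatorname{tp}_nw[\alpha,\alpha^*)=h(\alpha)$ for all $\alpha\in J\cup\{0\}$, then $h$ is a profile of $w$, witnessed by $J$.*

*Proof.* 1. Let $J$ witness that $h$ is a profile of $w$. Choose a value $z$ that $h$ takes at unboundedly many points of $J$ of cofinality $\omega$. Splitting an interval in (2) at one such point gives $h(\alpha)+z=h(\alpha)$ for all $\alpha\in J\cup\{0\}$. An increasing $\omega$-sequence of such points, with its supremum, gives $z\cdot\omega=z$.

Fix one such point $\beta$, and let $\beta<\delta\in J$. Take $c=\emptyset$ if $\operatorname{cf}\delta=\omega$, and otherwise any tidy club $c\subseteq J\cap(\beta,\delta)$ of $\delta$. The word $w[\beta,\delta^*)$ has type $z$. Cutting it at the points of $c\cup\{\delta\}$ gives (3).

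2\. We prove (2) by induction on $\beta$. The case $\beta=\alpha^*$ is given. In the other cases, we use that inserting $z$ after a term $h(\xi)$, for $\xi\in J\cup\{0\}$, does not change a sum.

If $\beta$ is a limit point of $J$, choose $\alpha<\beta_0<\beta_1<\cdots$ with supremum $\beta$, where each $\beta_i\in J$ has cofinality $\omega$. By induction and (3), the type of $w[\alpha,\beta)$ is
$$h(\alpha)+\sum_i h(\beta_i)=h(\alpha)+\sum_i\big(z+h(\beta_i)\big)=h(\alpha)+z\cdot\omega=h(\alpha).$$
Otherwise $\beta=\delta^*$ with $\alpha<\delta\in J$. Choose $c\subseteq J\cap(\alpha,\delta)$ as in (3). By induction, the type is
$$h(\alpha)+\sum_{\xi\in c}h(\xi)+h(\delta).$$
Inserting $z$ after the first term and using (3) gives $h(\alpha)+z=h(\alpha)$. ∎

For $a\subseteq\lambda$ and a function $h$ from $\lambda$ to $n$-types, define the *local type* $\tau_n^a(h)$ recursively. Put $\tau_0^a(h)=\emptyset$. Let $\tau_{n+1}^a(h)$ be the set of pairs $(z,\tau_n^a(h'))$, where $z=z\cdot\omega$ and the values of $h'$ are $n$-types over the expanded alphabet, such that
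$$h'(\delta)\in h(\delta)\ \text{ and }\ h'\text{ is }z\text{-coherent at }\delta,\qquad\text{for almost all }\delta\in a.$$
The local type depends only on the values of $h$ at almost all points of $a$. The number of local types has a bound computable from $n$ and the alphabet.

**Lemma 7.** *Let $a$ be a semi-club, and let $h$ be an $n$-profile of a $\lambda$-word $w$. Then $\operatorname{tp}_n(w)$ is determined by*
$$h(0),\qquad\tau_n^a(h),\qquad\tau_n^{\lambda\setminus a}(h).$$

*Proof.* For $n=0$, every finite subsequence of $w$ lies in some $w[0,\beta)$, so $\operatorname{tp}_0(w)=h(0)$.

Suppose $w,v$ have $(n+1)$-profiles $h,g$ with the same three invariants. Let $w'$ expand $w$. By symmetry, it suffices to find an expansion $v'$ of $v$ with the same $n$-type.

Take an $n$-profile $h'$ of $w'$, and $z$ for it as in Lemma 6(1). Using a common witness for $h$ and $h'$, we see that $h'(\alpha)\in h(\alpha)$ for $\alpha=0$ and for almost all $\alpha$. Hence
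$$(z,\tau_n^a(h'))\in\tau_{n+1}^a(h)=\tau_{n+1}^a(g).$$
Let $g_0$ be a function showing that this pair belongs to $\tau_{n+1}^a(g)$. Obtain $g_1$ in the same way for $\lambda\setminus a$. Let $g'$ equal $g_0$ on $a$ and $g_1$ off $a$, except that $g'(0)=h'(0)$. Then $g'$ and $h'$ have the same three invariants.

By locality, there is a tidy club $J$ witnessing $g$ on which $g'$ is $z$-coherent and $g'(\alpha)\in g(\alpha)$. Also $g'(0)\in g(0)$. So, for each $\alpha\in J\cup\{0\}$, we can expand $v[\alpha,\alpha^*)$ to a word of type $g'(\alpha)$. By Lemma 6(2), the resulting expansion $v'$ has profile $g'$. By induction, $\operatorname{tp}_n(v')=\operatorname{tp}_n(w')$. ∎

## 6. The forcing

For $a\subseteq\lambda$ and $\gamma<\lambda$, let $a^\gamma$ be the symmetric difference of $a$ and $[\gamma,\lambda)$.

**Lemma 8.** *Some class forcing extension satisfies ZFC, CH, and the following. Let $\lambda$ be regular and uncountable, and let $f:\mathcal P(\lambda)\to2^\omega$ be definable from $\lambda$ and a subset of $\lambda$. Then there is a semi-club $a$ with $f(a)=f(a^\gamma)$ for all sufficiently large $\gamma<\lambda$ of cofinality $\omega$.*

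*Proof.* As in [LS99], start from GCH, which can be forced first. Let $Q_\lambda$ consist of the functions $q:\alpha+1\to\{0,1\}$, for $\alpha<\lambda$, that take the value $q(\delta)$ on a club of $\delta$ whenever $\delta\le\alpha$ has uncountable cofinality. Order it by extension. Conditions can be lengthened by zeros, so $Q_\lambda$ adds a semi-club.

Let $P$ be the Easton product of $\lambda^+$ copies of each $Q_\lambda$. A condition assigns members of $Q_\lambda$ to a set of coordinates $(\lambda,i)$ with $i<\lambda^+$. For each regular $\kappa$, fewer than $\kappa$ of its coordinates have $\lambda\le\kappa$.

For regular $\kappa$, factor $P=P^{\le\kappa}\times P^{>\kappa}$. The first factor is $\kappa^+$-cc, by GCH and the $\Delta$-system lemma. In the second, a descending construction can be continued through every limit stage below $\kappa^+$, provided we append a zero to every coordinate in use after each step. At a limit, take unions and put a zero on top. In each coordinate, the earlier final zeros form the required club.

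Consequently, given dense open classes $\Delta_\xi\subseteq P$ for $\xi<\kappa$, every condition of $P^{>\kappa}$ has an extension $q$ for which there are maximal antichains $A_\xi\subseteq P^{\le\kappa}$ with $A_\xi\times\{q\}\subseteq\Delta_\xi$. To see this, start with empty antichains. While some $A_\xi$ is not maximal, take $p$ incompatible with all its members and extend $(p,q)$ into $\Delta_\xi$. Add the first component to $A_\xi$, and continue with the second. The chain condition stops this construction before $\kappa^+$.

This is the only use of closure in Easton's analysis of class products [J, Chapter 15]. That analysis gives the forcing theorem and the preservation of ZFC and cofinalities. It also shows that every subset of $\kappa$ in the extension is added by $P^{\le\kappa}$. Since $P^{\le\omega}$ is trivial, no reals are added and CH holds.

By the chain condition, the parameter of $f$ has a $P^{\le\lambda}$-name using at most $\lambda$ coordinates. Choose an unused coordinate $(\lambda,i)$, and let $a$ be the semi-club added there. The real $r=f(a)$ is in the ground model, and some $p$ in the generic filter forces $f(\dot a)=\check r$.

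Let $\gamma<\lambda$ have cofinality $\omega$ and lie above the domain of $p(\lambda,i)$. Flipping the bits of this coordinate from $\gamma$ onward is an automorphism of $P$. It fixes $p$ and the name of the parameter. So $p$ also forces $f(\dot a^\gamma)=\check r$. ∎

## 7. Proof of Theorem 2(b)

Work in the extension of Lemma 8, with the notation of §3, and suppose $|G|<2^{\aleph_0}$. Then $G$ is countable. By Lemma 5, $D$ has uncountable cofinality $\lambda$. Write $D=\sum_{\alpha<\lambda}D_\alpha$ with nonempty summands.

Let $\mathcal N$ contain one name for each vertex. For $X,Z\in\mathcal N$, choose an $n$-profile $h_{XZ}$ of $(X,Z,\bar W)$ on $D$, and a type $z_{XZ}$ as in Lemma 6(1). Since $\mathcal N$ is countable, one tidy club $J$ witnesses all these profiles and their coherence. This avoids the circularity described in §2.

For $a\subseteq\lambda$, let $[X,Y]_a$ equal $Y$ on the intervals $D[\alpha,\alpha^*)$ with $\alpha\in J\cap a$, and $X$ elsewhere. The type $t_D([X,Y]_a,Z)$ is a sum of values of $h_{XZ}$ and $h_{YZ}$, selected by $a$. Listing these types for all $X,Y,Z\in\mathcal N$ gives a real $f(a)$. The function $f$ is definable from $J$ and the profiles, which can be coded by one subset of $\lambda$.

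Lemma 8 gives a semi-club $a$ and a point $\gamma\in J$ of cofinality $\omega$ with $f(a)=f(a^\gamma)$. The labellings $[X,Y]_a$ and $[X,Y]_{a^\gamma}$ agree on $F$. So they are equivalent to the same member of $\mathcal N$, if any. That is,
$$\nu([X,Y]_a)=\nu([X,Y]_{a^\gamma})\qquad(X,Y\in\mathcal N).\tag{4}$$

Put $L=D[0,\gamma)$ and $I=D\setminus L$. Give each pair from $\mathcal N$ the colour
$$\chi(X,Z)=\big(t_F(X,Z),\ z_{XZ},\ h_{XZ}(0),\ h_{XZ}(\gamma),\ \tau_n^a(h_{XZ}),\ \tau_n^{\lambda\setminus a}(h_{XZ})\big).$$
The number of colours is at most some $m$ computable from the scheme.

**Claim.** *If $\chi(X,Z)=\chi(Y,Z')$, then the three pairs*
$$(X,Z),\qquad(Y,Z'),\qquad([X,Y]_a,[Z,Z']_a)$$
*have the same type on each of $L$, $I$ and $F$.*

*Proof.* This is clear on $F$. Let $g$ equal $h_{YZ'}$ on $a$ and $h_{XZ}$ off $a$. By locality and Lemma 6(2), $g$ is a profile of the third pair on $D$, witnessed by $J$. So all three pairs have type $g(0)$ on $L$.

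Regard their restrictions to $I$ as $\lambda$-words with empty summands below $\gamma$. Profiles of these are obtained by replacing the value at $0$ with the value at $\gamma$. The three resulting profiles have the same invariants, so Lemma 7 applies. ∎

Choose $r$ so that every colouring of the pairs from an $r$-element set with $2^{m^2}$ colours has a homogeneous subset of size $2m+1$. We show that
$$K=(T+r)b^2+1$$
gives a contradiction. This number is computable from the scheme.

Since $|G|\ge K$, there are $r$ members of $\mathcal N$ in one $L$-class. By the choice of $r$, they include $X_0,\dots,X_{2m}$ for which the set
$$S_{ij}=\{(\chi(X_i,Z),\chi(X_j,Z)):Z\in\mathcal N\}$$
is the same for all $i<j$. Choose $Z\in\mathcal N$ adjacent to $X_i$ exactly when $i$ is even.

There are even indices $i<l$ with $\chi(X_i,Z)=\chi(X_l,Z)$. Put $X=X_i$ and $Y=X_{i+1}$. Then
$$(\chi(Y,Z),\chi(X,Z))\in S_{i+1,l}=S_{i,i+1}.$$
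Hence some $Z'\in\mathcal N$ satisfies
$$\chi(X,Z)=\chi(Y,Z'),\qquad\chi(X,Z')=\chi(Y,Z).\tag{5}$$

Let $M=[X,Y]_a$, $N=[Z,Z']_a$ and $N'=[Z,Z']_{a^\gamma}$. By the Claim and the first equation of (5), $(M,N)$ has the types of $(X,Z)$ on $L$, $I$ and $F$. So $M$ and $N$ are adjacent names. By (4), $M$ and $N'$ are adjacent too.

On $L$ and $F$, we have $N'=N$, so $(M,N')$ has the types of $(X,Z)$ there. On $I$, we have $N'=[Z',Z]_a$. By the Claim and the second equation of (5), $(M,N')$ has the type of $(Y,Z)$ there. Therefore
$$t_C(M,N')=t_C([X,Y]_I,\ Z).$$
By (1), $[X,Y]_I$ names the same vertex as $Y$, which is not adjacent to $Z$. So $M$ and $N'$ are not adjacent. This contradiction completes the proof of Theorem 2. ∎
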